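\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Griff}{Griff}

\begin{document}

\title[Chern-Simons Classes of Irregular Connections]{Vanishing of Algebraic Chern-Simons Classes for Irregular Connections, and Reduction to the Rigid Case}
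\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a complex variety, and let $E$ be an integrable connection over $K$ with arbitrary singularities. It is an open question whether the algebraic Chern-Simons classes $w_n(E)$, $n\ge2$, of Bloch and Esnault can be nonzero. We prove that they all vanish as soon as the exponential factors of $E$ along a single divisor are pairwise distinct. More generally, $w_n(E)=0$ when $n$ exceeds the multiplicities of these factors. For arbitrary $E$ we show that, over a finite extension of $K$, the classes are sums of classes of rigid connections with regular singularities. This reduces the question to rigid variations of Hodge structure, where it remains open.
\end{abstract}
\maketitle

\begin{quote}
Les s\'eries divergentes sont en g\'en\'eral quelque chose de bien fatal, et c'est une honte qu'on ose y fonder aucune d\'emonstration.

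\vspace*{.3cm}
\noindent N. H. Abel
\end{quote}

\section{Introduction}

Let $K$ be the function field of a complex algebraic variety, and let $E$ be a $K$-vector space of dimension $r$ with an integrable connection $\nabla:E\to E\otimes\Omega^1_K$, where $\Omega^*_K=\Omega^*_{K/\C}$. We call $E$ a \emph{connection over $K$}, and we put no restriction on its poles. The Riemann-Roch problem of Bloch and Esnault \cite{BE3} asks for the characteristic classes of $E$ when $E$ is a Gau\ss-Manin connection. After the rank comes the determinant. It is computed in \cite{BE3} for the cohomology of a rank $1$ irregular connection on a curve, and in \cite{BE4}, \cite{BBE} in higher rank. The remaining classes are the algebraic Chern-Simons classes of \cite{BE1}. If $\nabla=d+A$ in some basis, they are given, up to nonzero rational factors, by
\begin{equation}\label{wn}
w_n(E)=[\Tr A^{2n-1}]\in H^{2n-1}(K):=H^{2n-1}(\Omega^*_K),\qquad n\ge2 .
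\end{equation}
For logarithmic connections they satisfy a Riemann-Roch theorem \cite{BE2}. Behind any such formula, however, stands a more basic question (\cite{E1}, \cite{E2}). No integrable connection with $w_n(E)\neq0$ is known. Do these classes always vanish?

This is a question about algebraic cycles. Suppose $E$ is a flat bundle on a smooth projective variety $X$. Let $\Griff^n(X)$ be the group of homologically trivial cycles of codimension $n$, modulo those homologous to zero on a divisor; for $n=2$ it is the usual Griffiths group. By \cite[Theorem 5.6.2]{BE1} (see also \cite[\S1.2]{E1}),
\begin{equation}\label{griff}
w_n(E)=0\iff c_n(E)=0\ \text{ in }\Griff^n(X)\otimes\Q .
\end{equation}
Reznikov \cite{Re} proved that $c_n(E)$ is torsion in Deligne cohomology. Already for $n=2$, the passage from there to \eqref{griff} is an instance of Nori's question on the injectivity of the Abel-Jacobi map on the Griffiths group. Apart from formal cases, the vanishing results known to us rest either on a geometric origin of $E$, as in \cite{BE2} and \cite{EV}, or on the classification of rank $2$ connections in \cite{CS} and \cite{LPT}.

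We show that irregularity along one divisor can force vanishing, in any rank and dimension. Let $v$ be a divisorial valuation of $K$, with completion $\kappa((z))$. Over $\bar\kappa((z^{1/N}))$, for suitable $N$, one has the Levelt-Turrittin decomposition
\begin{equation}\label{LT}
E\otimes\bar\kappa((z^{1/N}))=\bigoplus_\varphi L_\varphi\otimes R_\varphi .
\end{equation}
Here the exponential factors $\varphi\in z^{-1/N}\bar\kappa[z^{-1/N}]$ are distinct, $L_\varphi$ is the rank $1$ connection $d+d\varphi$, and $R_\varphi$ is regular singular. Put
$$m_v(E)=\max_\varphi\ \rank R_\varphi .$$
If $E$ has regular singularities everywhere, we use a different number. Call two eigenvalues of the local monodromy at $v$ equivalent if their ratio is a root of unity. Let $m'_v(E)$ be the largest size of an equivalence class, counted with multiplicity. Our first result is:

\begin{thm}\label{main1}
Let $E$ be a connection over $K$, let $v$ be a divisorial valuation of $K$, and let $n\ge2$.
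\begin{enumerate}
\item If $n>m_v(E)$, then $w_n(E)=0$.
\item If $E$ has regular singularities and $n>m'_v(E)$, then $w_n(E)=0$.
\end{enumerate}
\end{thm}

Suppose for example that the matrix of $\nabla_{\partial/\partial z}$ has the shape $g/z^m$ considered in \cite[\S5]{BE3}, with $m\ge2$, and that $g|_{z=0}$ has distinct eigenvalues. Then $m_v(E)=1$, and all the classes \eqref{wn} vanish. Nothing is assumed about the other poles of $E$, its monodromy, or its Stokes data.

The second result applies to every connection.

\begin{defn}\label{rigid}
A connection $R$ of rank $r$ over $K$ is \emph{absolutely rigid} if it has trivial determinant and regular singularities, and if the following holds. Let $K'/K$ be any finite extension, and let $U$ be any smooth variety with function field $K'$ to which $R\otimes K'$ extends as a flat bundle. Then the monodromy representation is irreducible, and it is an isolated point of the $SL_r$-character variety of $\pi_1(U)$.
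\end{defn}

The local monodromies at infinity are not held fixed in this definition, so it is more restrictive than the usual notion of rigidity.

\begin{thm}\label{main2}
Let $E$ be a connection of rank $r$ over $K$. There are a finite extension $K'/K$ and absolutely rigid connections $R_1,\dots,R_s$ over $K'$, with $s\ge0$ and $\sum\rank R_i\le r$, such that
\begin{equation}\label{formula}
w_n(E)=\sum_{i=1}^s w_n(R_i)\quad\text{in }H^{2n-1}(K')\quad\text{for all }n\ge2 .
\end{equation}
Given $v$, the $R_i$ can be chosen of rank at most $m_v(E)$, and of rank at most $m'_v(E)$ if $E$ has regular singularities.
\end{thm}

The trace shows that $H^*(K)\to H^*(K')$ is injective, so \eqref{formula} determines $w_n(E)$. Thus the classes vanish for all connections if and only if they vanish for the absolutely rigid ones. The latter underlie variations of Hodge structure and have monodromy defined over a number field. We do not prove vanishing for them, so the original question is not settled here. The theorem shows that irregular connections, and connections with moduli, cannot give a counterexample unless a rigid one does.

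For cycles we obtain the following.

\begin{cor}\label{cycles}
\begin{enumerate}
\item Let $E$ be an algebraic vector bundle with integrable connection on a smooth complex variety $U$. If $m_v(E)=1$ for some divisorial valuation $v$ of $\C(U)$, then $c_2(E)\in CH^2(U)$ is torsion modulo algebraic equivalence.
\item Let $E$ be a semisimple flat bundle on a smooth projective variety $X$. Assume that the eigenvalues of the associated Higgs field have multiplicity at most $m$ at the generic point. Then $c_n(E)=0$ in $\Griff^n(X)\otimes\Q$ for all $n>m$.
\end{enumerate}
\end{cor}

Like Reznikov's argument, the proof begins by deforming $E$, which does not change the classes. We go in the opposite direction from him, towards infinity in the moduli space. There the connection takes the form $d+t^{-e}\theta+\cdots$ with $t$ small, and it splits formally according to the eigenvalues of $\theta$. The splitting is given by series in $t$ which in general diverge and have poles of unbounded order. This does no harm, because exactness at the generic point can be tested one coefficient at a time. The role of the spectral cover recalls the stationary phase principle of \cite{BE3}, and also the abelianization of topological Chern-Simons invariants of $3$-manifolds by Freed and Neitzke \cite{FN}. For irregular $E$, the path to infinity comes from Mochizuki's theory of wild harmonic bundles \cite{M2}, which is the one deep input. Part (2) of theorem \ref{main1} also uses a theorem of Esnault and Kerz \cite{EK}.

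Section 2 collects the formal properties of $w_n$, and section 3 gives the splitting. Section 4 treats irregular singularities. In section 5 we deform the monodromy and finish the proofs of the theorems. Section 6 returns to cycles and comments on the case left open.

\section{Forms and Families}

Let $\Omega^*$ be a graded commutative differential graded $\C$-algebra, and let $A$ be an $r\times r$ matrix over $\Omega^1$ with $dA=-A^2$. Then
\begin{equation}\label{dA}
d(A^{2j})=0,\qquad d(A^{2j-1})=-A^{2j}\qquad(j\ge1).
\end{equation}
Graded cyclicity of the trace gives $\Tr A^{2j}=0$, so $\Tr A^{2n-1}$ is closed. Throughout the paper $n\ge2$. The invariance properties in this section go back to \cite{BE1}. We prove them in the form we need.

\begin{lem}\label{forms}
\begin{enumerate}
\item Assume $\Omega^0$ is a field. The class $w_n=[\Tr A^{2n-1}]$ does not depend on the basis, and is unchanged by tensoring with a rank $1$ connection. It is additive in exact sequences, and it vanishes for $n>r$.
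\item If $\delta$ is a derivation of $\Omega^*$ of degree $0$ commuting with $d$, then $\delta\Tr A^{2n-1}$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be a complex matrix and $\beta$ a closed $1$-form. From $\beta^2=0$ and \eqref{dA} we get
\begin{align*}
\Tr(A+\beta C)^{2n-1}-\Tr A^{2n-1}&=(2n-1)\,\beta\Tr(CA^{2n-2})\\
&=(2n-1)\,d\big(\beta\Tr(CA^{2n-3})\big).
\end{align*}
The case $C=1$ is a twist by a rank $1$ connection. A change of basis $g$ replaces $A$ by $g^{-1}(A+dg\,g^{-1})g$. If $g$ is elementary, or diagonal with at most one entry different from $1$, then $dg\,g^{-1}$ has the form $\beta C$. Such matrices generate $GL_r(\Omega^0)$. Additivity is clear for a block triangular matrix. Finally $A^{2r}=0$ by the Amitsur-Levitzki identity, which gives the vanishing for $n>r$.

For (2) we have $\delta\Tr A^{2n-1}=(2n-1)\Tr(\delta A\cdot A^{2n-2})$. Since $d\,\delta A=-\delta A\cdot A-A\cdot\delta A$, formula \eqref{dA} gives
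$$d\Tr(\delta A\cdot A^{2n-3})=-\Tr(A\cdot\delta A\cdot A^{2n-3})=-\Tr(\delta A\cdot A^{2n-2}).\qedhere$$
\end{proof}

We apply this to $\Omega^*_K$ and to $\Omega^*_K((t))$, where $t$ is a constant: $dt=0$. A \emph{connection over $K((t))$} will always be understood in this sense. The differential acts coefficientwise, so the classes of such a connection lie in $H^{2n-1}(K)((t))$.

Let $B$ be a smooth connected affine complex curve. By a \emph{family over $B$} we mean a finitely generated projective $K\otimes_\C\sO(B)$-module $\sE$ with an $\sO(B)$-linear integrable connection $\sE\to\sE\otimes_K\Omega^1_K$. Its fibre $\sE_b$ at $b\in B(\C)$ is a connection over $K$. A homomorphism of $\C$-algebras $\sO(B)\to\C((t))$ gives a connection $\widehat\sE$ over $K((t))$.

\begin{prop}\label{family}
The class $w_n(\sE_b)\in H^{2n-1}(K)$ is independent of $b$. It is equal to $w_n(\widehat\sE)$, which is therefore a constant series.
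\end{prop}

\begin{proof}
By lemma \ref{forms}(1) we may replace $\sE$ by $\sE\oplus(\det\sE)^{-1}$. This module is free, because $K\otimes_\C\sO(B)$ is a Dedekind domain. A basis gives a class in
$$H^{2n-1}\big(\Omega^*_K\otimes_\C\sO(B)\big)=H^{2n-1}(K)\otimes_\C\sO(B)$$
which specializes to all the classes in question. By lemma \ref{forms}(2) it is killed by every derivation of $\sO(B)$. Hence it lies in $H^{2n-1}(K)\otimes1$.
\end{proof}

\begin{defn}\label{reduces}
A connection $E$ of rank $r$ over $K$ \emph{reduces to rank $m$} if there are a finite extension $K'/K$ and connections $E_1,\dots,E_s$ over $K'$ such that $\rank E_i\le m$, $\sum\rank E_i=r$, and
$$w_n(E)=\sum_i w_n(E_i)\quad\text{in }H^{2n-1}(K')\quad\text{for all }n\ge2 .$$
\end{defn}

This property depends only on the rank and the classes of $E$. It can be checked over a finite extension of $K$, and it holds for $E$ if it holds for the Jordan-H\"older factors of $E$. Since $H^*(K)\to H^*(K')$ is injective, it implies that $w_n(E)=0$ for $n>m$.

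\section{Connections with a Small Parameter}

We may assume $K\ne\C$. Fix a transcendence basis $x_1,\dots,x_d$ of $K$. The dual derivations $\partial_j$ commute, and they extend uniquely to finite extensions of $K$. A connection over $K((t))$ is then a finite dimensional vector space with commuting $\C((t))$-linear operators $\nabla_1,\dots,\nabla_d$ satisfying the Leibniz rule. A \emph{lattice} is a $K[[t]]$-submodule generated by a basis. By an \emph{extension} of $K((t))$ we mean a field $K'((t^{1/N}))$ with $K'/K$ finite. After making one, we usually keep the letters $K$ and $t$.

Suppose $\Lambda$ is a lattice stable under all the $t^e\nabla_j$, for an integer $e>0$. These operators induce commuting $K$-linear endomorphisms $\theta_j$ of $\Lambda/t\Lambda$, that is, a Higgs field $\theta=\sum\theta_j\,dx_j$. The \emph{eigenvalues} of $\theta$ are the joint eigenvalues of the $\theta_j$ over $\bar K$, viewed as $1$-forms. The \emph{multiplicity} of an eigenvalue is the dimension of the joint generalized eigenspace.

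For a single derivation, the next two statements belong to the classical formal theory of singular perturbations \cite{Wa}. For related decompositions with several derivations, see \cite{KX}.

\begin{lem}\label{split}
Assume that the eigenvalues of $\theta$ are defined over $K$. Then the decomposition of $\Lambda/t\Lambda$ into generalized eigenspaces lifts to a decomposition of $\Lambda$ which is stable under all the $t^e\nabla_j$.
\end{lem}

\begin{proof}
Choose $c_j\in\C$ such that $P_0=\sum c_j\theta_j$ has different eigenvalues on the different generalized eigenspaces. Put $\partial=\sum c_j\partial_j$. Take a basis of $\Lambda$ adapted modulo $t$ to the decomposition, and write
$$t^e\sum_j c_j\nabla_j=t^e\partial+P,\qquad P=P_0+tP_1+\cdots .$$
The map $[P_0,\,\cdot\,]$ is bijective on block off-diagonal matrices. Since $e>0$, a change of basis $1+t^kS$ with $k\ge1$ changes $P$ by $t^k[P_0,S]$ modulo $t^{k+1}$. By successive changes of this kind, which converge $t$-adically, we make $P$ block diagonal.

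In the resulting basis write $t^e\nabla_j=t^e\partial_j+Q$. Integrability says that
$$t^e\partial Q-t^e\partial_jP+[P,Q]=0 .$$
So the off-diagonal part $Y$ of $Q$ satisfies $t^e\partial Y+[P,Y]=0$. If $Y$ were nonzero, its lowest coefficient would commute with $P_0$, which is impossible.
\end{proof}

\begin{prop}\label{turrittin}
After an extension, every connection $M$ over $K((t))$ can be written
\begin{equation}\label{dec}
M=\bigoplus_{i=1}^s L_i\otimes M_i ,
\end{equation}
where $L_i$ has rank $1$ and $M_i\neq0$ has a lattice $\Lambda_i$ stable under all the $\nabla_j$.
\end{prop}

\begin{proof}
We use induction on the rank $r$. The trace of a connection matrix $A$ is closed, so after a rank $1$ twist we may assume $\Tr A=0$ in some basis. In any other basis the trace is $df/f$ with $f\in K((t))^\times$, and hence lies in $\Omega^1_K[[t]]$.

Fix $j$, and choose a cyclic vector $u$ for $\nabla_j$ (\cite[II.1.3]{De}), say
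$$\nabla_j^ru+a_1\nabla_j^{r-1}u+\dots+a_ru=0 .$$
Let $e_j$ be the maximum of $0$ and the numbers $-\operatorname{ord}_t(a_i)/i$. After an extension all the $e_j$ are integers. The vectors $(t^{e_j}\nabla_j)^iu$, $0\le i<r$, span a lattice $\Gamma_j$ stable under $t^{e_j}\nabla_j$. If $e_j>0$, this operator acts on $\Gamma_j/t\Gamma_j$ by a companion matrix which is not nilpotent, since some $t^{ie_j}a_i$ is a unit.

Put $e=\max_j e_j$. Every lattice lies in some $t^{-c}\Gamma_j$, and then so do its images under all powers of $t^e\nabla_j$. Applying this for each $j$ in turn, we see that the $K[[t]]$-module $\Lambda$ generated by the sets
$$(t^e\nabla_1)^{k_1}\cdots(t^e\nabla_d)^{k_d}\,\Gamma_1,\qquad k_1,\dots,k_d\ge0,$$
is a lattice. As the $\nabla_j$ commute, $\Lambda$ is stable under all the $t^e\nabla_j$. If $e=0$ we are done.

Suppose $e=e_j>0$. If $\theta_j$ were nilpotent on $\Lambda/t\Lambda$, then $(t^e\nabla_j)^{rk}\Lambda\subset t^k\Lambda$ for all $k$. A high power of $t^e\nabla_j$ would then map $\Gamma_j$ into $t\Gamma_j$, which we have excluded. On the other hand $\Tr\theta_j=0$, by the first paragraph. Hence $\theta_j$ has at least two distinct eigenvalues. After an extension, lemma \ref{split} decomposes $M$ into connections of smaller rank.
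\end{proof}

\begin{cor}\label{constant}
Let $\sE$ be a family over $B$, and suppose that after an extension $\widehat\sE$ has a decomposition \eqref{dec} with $\rank M_i\le m$ for all $i$. Then every $\sE_b$ reduces to rank $m$.
\end{cor}

\begin{proof}
By proposition \ref{family} and lemma \ref{forms}, $w_n(\sE_b)=\sum w_n(M_i)$. In a basis of $\Lambda_i$ the connection matrix of $M_i$ has entries in $\Omega^1_K[[t]]$, and its constant term is the matrix of a connection on $\Lambda_i/t\Lambda_i$. Taking constant terms gives $w_n(\sE_b)=\sum w_n(\Lambda_i/t\Lambda_i)$.
\end{proof}

\section{Irregular Singularities}

The deformations at our disposal are analytic, so we first replace them by algebraic ones. Let $X$ be a smooth projective variety with function field $K$, and let $D\subset X$ be a divisor. Let $\Delta\subset\C$ be a disc, and $\lambda$ a holomorphic function on $\Delta$ which is not identically zero. An \emph{analytic family of $\lambda$-connections} is a holomorphic vector bundle $\sL$ on $X\times\Delta$ with an operator
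$$\D:\sL\to\sL\otimes\Omega^1_X(*D),\qquad \D(fu)=\lambda\,u\otimes d_Xf+f\,\D u,\qquad\D^2=0 .$$
By GAGA each fibre is algebraic. If $\lambda(s)\ne0$, then $\lambda(s)^{-1}\D$ gives a connection $E_s$ over $K$. If $\lambda(s)=0$, then $\D$ gives a Higgs field $\theta_s$ over $K$.

\begin{lem}\label{algebraize}
Let $s_0\in\Delta$, and let $s_1$ be sufficiently close to $s_0$. There are a smooth connected affine curve $B$, points $b_0,b_1\in B(\C)$, a function $\lambda_B\in\sO(B)$ with $\lambda_B(b_i)=\lambda(s_i)$, and an algebraic vector bundle on $X\times B$ with an integrable $\lambda_B$-connection relative to $B$, with poles along $D$, whose fibre at $b_i$ is the fibre of $(\sL,\D)$ at $s_i$.
\end{lem}

\begin{proof}
Let $S$ be the ring of germs of holomorphic functions at $s_0$. Relative GAGA \cite[Ch.~VIII]{Ha} identifies coherent sheaves on $X\times\Spec S$ with germs of coherent analytic sheaves along $X\times\{s_0\}$. So the germ of $\sL$ is algebraic over $S$. So is the germ of $\D$: once its pole order is bounded, it is an $\sO$-linear splitting of a pushout of the sequence of relative $1$-jets.

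These data descend to a finitely generated $\C$-subalgebra $S_0\subset S$ containing $\lambda$. Generators of $S_0$ converge on a neighbourhood $\Delta'$ of $s_0$ and define a holomorphic map $\Delta'\to(\Spec S_0)(\C)$. After shrinking $\Delta'$, the algebraic family pulls back to $(\sL,\D)$. Since $S_0$ is a domain, any two closed points of $\Spec S_0$ lie in the image of a smooth connected affine curve.
\end{proof}

\begin{prop}\label{analytic}
Let $(\sL,\D)$ be an analytic family of $\lambda$-connections.
\begin{enumerate}
\item The class $w_n(E_s)$ is the same for all $s$ with $\lambda(s)\ne0$.
\item Suppose $\lambda(s_0)=0$ and the eigenvalues of $\theta_{s_0}$ have multiplicity at most $m$. Then the $E_s$ reduce to rank $m$.
\end{enumerate}
\end{prop}

\begin{proof}
In lemma \ref{algebraize}, assume $\lambda(s_1)\neq0$. Restricting to the generic point of $X$ and dividing by $\lambda_B$, we get a family $\sE$ over the complement in $B$ of the zeroes of $\lambda_B$. By proposition \ref{family}, $w_n(E_s)$ is locally constant on the connected set $\{\lambda\ne0\}$. This proves (1).

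For (2), let $t$ be a local parameter at $b_0$, and form $\widehat\sE$ by expanding at $b_0$. We have $\lambda_B=t^eh$ with $e>0$ and $h\in\C[[t]]^\times$. The bundle on $X\times B$ gives a lattice in $\widehat\sE$ stable under the $t^e\nabla_j$, with Higgs field $h(0)^{-1}\theta_{s_0}$. After an extension, lemma \ref{split} splits $\widehat\sE$ into summands of rank at most $m$. Apply proposition \ref{turrittin} to each of them, and then corollary \ref{constant}. This shows that $E_{s_1}$ reduces to rank $m$, and (1) gives the same for all $E_s$.
\end{proof}

We now state what we use from \cite{M2}. The \emph{exponents} of a regular part $R_\varphi$ in \eqref{LT} are the eigenvalues of $\nabla_{z\partial/\partial z}$ on the reduction of a logarithmic lattice. They are complex numbers, and their imaginary parts do not depend on the lattice.

\begin{thm}[Mochizuki]\label{mochizuki}
Let $E$ be an irreducible connection over $K$, and $v$ a divisorial valuation. There are a smooth projective model $X$ of $K$, a normal crossings divisor $D$ with a component $D_1$ defining $v$, and a locally free $\sO_{X\times\C}(*(D\times\C))$-module $\sQ$ in the analytic topology, carrying an integrable $\lambda$-connection relative to $\C$, where $\lambda$ is the coordinate on $\C$, with the following properties.
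\begin{enumerate}
\item[(a)] Every point of $\C$ lies in a disc $\Delta$ over which $\sQ=\sL(*(D\times\Delta))$ for a holomorphic vector bundle $\sL$ on $X\times\Delta$.
\item[(b)] The connection over $K$ obtained at $\lambda=1$ is $E$.
\item[(c)] Near a general point of $D_1=\{z=0\}$, the eigenvalues of the Higgs field at $\lambda=0$ have the form
$$d\varphi+c\,\frac{dz}{z}+(\text{a form holomorphic after adjoining }z^{1/N}).$$
The number of eigenvalues with given $(\varphi,c)$ equals the number of exponents $\alpha$ of $R_\varphi$ with $c=\frac{\sqrt{-1}}2\operatorname{Im}\alpha$, both counted with multiplicity.
\end{enumerate}
\end{thm}

Here is how the statement is assembled from \cite{M2}; an overview is in \S\S1.2--1.3 there. After resolution of turning points (\S16.2), $E$ extends to a simple good meromorphic flat bundle $V$ on a pair $(X,D)$. For $T>0$ there is a bundle $V^{(T)}$ with the same Stokes filtrations and regular parts, and with exponential factors multiplied by $T$ (\S4.5). The bundle $V^{(2)}$ is again simple. It therefore has a good wild pluri-harmonic metric adapted to its Deligne-Malgrange filtration (Ch.~16). The exponential factors of the flat bundle are twice those of the Higgs field (\S7.4), and the residues are compared in \S8.2. This gives (c). We take for $\sQ$ the prolongation $\sQ\sE$ of this harmonic bundle (\S11.1). It satisfies (a), and its fibre at $\lambda=1$ is $(V^{(2)})^{(1/2)}=V$.

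\begin{thm}\label{irregular}
Let $E$ be a connection over $K$, and $v$ a divisorial valuation. Assume that for each $\varphi$ in \eqref{LT} and each real number $y$, at most $m$ exponents of $R_\varphi$ have imaginary part $y$. Then $E$ reduces to rank $m$. In particular $E$ always reduces to rank $m_v(E)$.
\end{thm}

\begin{proof}
The hypothesis passes to subquotients, so we may assume $E$ irreducible. Take $\sQ$ as in theorem \ref{mochizuki}. Eigenvalues with different $(\varphi,c)$ are different. So by (c), the eigenvalues of the Higgs field at $\lambda=0$ have multiplicity at most $m$. By (a) and proposition \ref{analytic}(2), the connection $E_\lambda$ reduces to rank $m$ for small $\lambda\ne0$. By (a) and proposition \ref{analytic}(1), $w_n(E_\lambda)$ is locally constant on $\C^\times$, hence constant. Finally $E_1=E$ by (b).
\end{proof}

This proves theorem \ref{main1}(1).

\section{Deformations of the Monodromy}

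In this section $X$ is a smooth projective model of $K$, $D$ is a normal crossings divisor, and $U=X-D$. For a representation $\rho:\pi_1(U)\to GL_r(\C)$, let $E(\rho)$ be the regular singular connection over $K$ with monodromy $\rho$ (\cite[II.5]{De}).

\begin{lem}\label{RH}
Let $\rho_s$ depend holomorphically on a point $s$ of a connected Riemann surface. Locally in $s$, the $E(\rho_s)$ are the fibres of an analytic family with $\lambda=1$. In particular $w_n(E(\rho_s))$ is independent of $s$.
\end{lem}

\begin{proof}
Given $s_0$, choose a branch of the logarithm which is holomorphic near the finitely many eigenvalues of the local monodromies of $\rho_{s_0}$. For $s$ near $s_0$, the resulting logarithms of the local monodromies are holomorphic in $s$, and at each crossing of $D$ they commute. Deligne's construction of the logarithmic extension, carried out with these logarithms, gives the required bundle on $X\times\Delta$. Now use proposition \ref{analytic}(1).
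\end{proof}

\begin{thm}\label{tame}
A regular singular connection $E$ reduces to rank $m'_v(E)$, for every divisorial valuation $v$.
\end{thm}

\begin{proof}
Choose $(X,D)$ so that $E=E(\rho)$ and $v$ is defined by a component of $D$. Let $\gamma$ be a small loop around this component. Consider the scheme of tuples $(\sigma,a_1,\dots,a_r)$, where $\sigma\in\Hom(\pi_1(U),GL_r)$ and $\prod(T-a_i)$ is the characteristic polynomial of $\sigma(\gamma)$. It is finite and flat over $\Hom(\pi_1(U),GL_r)$. Choose a point $p$ above $\rho$ and an irreducible component $Z$ through $p$. Then $Z$ maps onto an irreducible component of $\Hom(\pi_1(U),GL_r)$.

By \cite[Theorem 1.3]{EK}, the representations with quasi-unipotent monodromy at infinity are Zariski dense in $\Hom(\pi_1(U),GL_r)$. So $Z$ contains a point where all the $a_i$ are roots of unity. Consequently, each ratio $a_i/a_j$ which is not a root of unity at $p$ is a nonconstant function on $Z$. Its absolute value differs from $1$ on an open dense subset of $Z(\C)$ for the usual topology. Choose a point $p'$ in all these subsets, and let $\rho'$ be the representation below it.

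Joining $p$ to $p'$ by an irreducible curve in $Z$, we get $w_n(E(\rho'))=w_n(E)$ from lemma \ref{RH}. By construction, at most $m'_v(E)$ eigenvalues of $\rho'(\gamma)$ have any given absolute value. Equivalently, at most $m'_v(E)$ exponents of $E(\rho')$ at $v$ have any given imaginary part. Apply theorem \ref{irregular} to $E(\rho')$.
\end{proof}

This proves theorem \ref{main1}(2). The next step needs no harmonic theory.

\begin{prop}\label{nonrigid}
Let $\rho_s$, $s\in\Delta$, be a holomorphic family of representations of $\pi_1(U)$ of rank $r$. Assume that $\Tr\Ad\rho_s(\gamma)$ is a nonconstant function of $s$ for some $\gamma$. Then the $E(\rho_s)$ reduce to rank $r-1$.
\end{prop}

\begin{proof}
By lemmas \ref{RH} and \ref{algebraize} there are a smooth connected affine curve $B$ and an algebraic bundle $\sE$ on $U\times B$, with an integrable connection relative to $B$, which has among its fibres two of the $E(\rho_s)$ with different values of this trace. Write $\sigma_b$ for the monodromy of $\sE_b$. The function $\Tr\Ad\sigma_b(\gamma)$ is holomorphic and nonconstant on $B$. It is therefore unbounded near some point $b_\infty$ of the smooth compactification $\bar B$. Thus
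\begin{equation}\label{unbounded}
\text{the spectral radius of }\Ad\sigma_b(\gamma)\text{ is unbounded as }b\to b_\infty .
\end{equation}

Let $t\in\C(B)$ be a local parameter at $b_\infty$, and form $\widehat\sE$ by expanding there. The extension required in proposition \ref{turrittin} can be realized by replacing $B$ by a ramified cover, and $U$ by a finite \'etale cover of a dense open subset. The loop $\gamma$ can be moved into that open subset, and a power of it lifts to the cover. So \eqref{unbounded} is preserved, and we may assume that $\widehat\sE$ has a decomposition \eqref{dec}. By corollary \ref{constant}, it suffices to show that there are at least two summands.

Suppose there is only one. Then $\End\widehat\sE=\End M_1$ has a lattice stable under all the $\nabla_j$. Let $\sO_\eta$ be the local ring of $U\times\bar B$ at the generic point $\eta$ of $U\times\{b_\infty\}$. Its completion is $K[[t]]$, so the lattice has a basis consisting of rational sections of $\End\sE$. In this basis the matrices of the $\nabla_j$ are rational and have entries in $K[[t]]$, hence in $\sO_\eta$. There is thus a Zariski open neighbourhood $W$ of $\eta$ on which these matrices are regular, and such that the basis is a frame of $\End\sE$ on $W-(U\times\{b_\infty\})$.

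The free homotopy class of $\gamma$ contains a smooth loop $\ell$ with $\ell\times\{b_\infty\}\subset W$. By compactness $\ell\times\{b\}\subset W$ for $b$ near $b_\infty$. The holonomy along $\ell\times\{b\}$ is holomorphic in $b$, including at $b_\infty$. For $b\ne b_\infty$ it is conjugate to $\Ad\sigma_b(\gamma)$. This contradicts \eqref{unbounded}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main2}]
We prove the first assertion by induction on $r$, for all function fields at once. For $r=1$ the classes vanish, and we take $s=0$. Let $r\ge2$. Replacing $A$ by $A-\frac1r\Tr A$ does not change the classes, so we may assume $\det E$ trivial. If $E$ is absolutely rigid there is nothing to prove. Otherwise, after a finite extension of $K$, one of the following holds.

(i) $E$ is reducible. Then it reduces to rank $r-1$ by additivity.

(ii) $E$ is irregular, so that some $\varphi$ in \eqref{LT} is nonzero for some $v$. As the determinant is trivial, $\sum_\varphi\rank(R_\varphi)\,\varphi=0$. Hence there are at least two exponential factors, and $m_v(E)<r$. By theorem \ref{irregular}, $E$ reduces to rank $r-1$.

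(iii) $E=E(\rho)$, where $\rho:\pi_1(U)\to SL_r(\C)$ is irreducible and not isolated in the character variety. Then $\rho$ lies in a holomorphic family $\rho_s$ of representations into $SL_r(\C)$ with nonconstant character. The character of $\Ad\rho_s$ is nonconstant too. Indeed, otherwise the ratios of the eigenvalues of each $\rho_s(\gamma)$ would be constant, and so would the eigenvalues themselves, their product being $1$. By proposition \ref{nonrigid}, $E$ reduces to rank $r-1$.

In each case we apply the induction hypothesis to the connections $E_i$ of definition \ref{reduces}, and pass to a common finite extension. Absolute rigidity is preserved by finite extensions, so this gives \eqref{formula}.

For the last assertion, first use theorem \ref{irregular} or theorem \ref{tame}, and then apply what we have just proved to each of the resulting $E_i$.
\end{proof}

\section{Cycles, and the Rigid Case}

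\begin{proof}[Proof of corollary \ref{cycles}]
(1) Let $\sH^i$ be the Zariski sheaves of de Rham cohomology on $U$. By \cite{BO}, $H^0(U,\sH^3)$ injects into $H^3(\C(U))$, and $H^2(U,\sH^2)$ is the group of codimension $2$ cycles modulo algebraic equivalence, tensored with $\C$. By \cite[\S5]{BE1}, $w_2(E)$ lies in $H^0(U,\sH^3)$, and the differential
$$d_2:H^0(U,\sH^3)\to H^2(U,\sH^2)$$
of the coniveau spectral sequence maps it to $c_2(E)$, up to a nonzero factor. Theorem \ref{main1} gives $w_2(E)=0$.

(2) By \cite{Co} and \cite{Si}, $E$ has a harmonic metric. Write the flat connection accordingly as $\partial_E+\bar\partial_E+\theta+\theta^\dagger$. The holomorphic structures $\bar\partial_E+\lambda\theta^\dagger$ and the operators $\lambda\partial_E+\theta$ form an analytic family of $\lambda$-connections on $X\times\C$. Its fibre at $1$ is $E$, and its fibre at $0$ is the Higgs bundle. By proposition \ref{analytic}, $w_n(E)=0$ for $n>m$. Now use \eqref{griff}.
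\end{proof}

\begin{remarks}
(1) One cannot expect vanishing in the Chow group itself. On a complex surface, a sum $L\oplus L^{-1}$ of flat line bundles can already have a second Chern class which is not torsion in $CH^2$; see \cite[Example 2.11]{La}.

(2) Let $R$ be absolutely rigid. Its monodromy is an isolated point of a variety defined over $\Q$, so it is defined over a number field. It is quasi-unipotent at infinity by \cite{EK}. It and its Galois conjugates underlie polarized complex variations of Hodge structure, by \cite{Si} and \cite[Ch.~10]{M1}. Simpson's conjecture on rigid local systems, in its quasi-projective form, predicts that $R$ is a direct summand of a Gau\ss-Manin connection. Granting that conjecture, theorem \ref{main2} reduces the vanishing of $w_n$ for all connections to its vanishing for such summands.

(3) Consider rank $2$. A local system pulled back from an open curve is not absolutely rigid. So by the classification of \cite{CS}, the absolutely rigid connections of rank $2$ come from the tautological local systems on Shimura varieties uniformized by polydiscs. By theorem \ref{main2}, if $m_v(E)\le2$ for one $v$, then $w_2(E)$ is a sum of pullbacks of the classes of these local systems, whatever the rank of $E$. Those classes vanish trivially when the Shimura variety has dimension at most $2$. Our method gives no information about them in higher dimension.
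\end{remarks}

\begin{thebibliography}{BBE}

\bibitem[BBE]{BBE} A. Beilinson, S. Bloch, H. Esnault, \emph{$\epsilon$-factors for Gauss-Manin determinants}, Mosc. Math. J. \textbf{2} (2002), 477--532.

\bibitem[BE1]{BE1} S. Bloch, H. Esnault, \emph{Algebraic Chern-Simons theory}, Amer. J. Math. \textbf{119} (1997), 903--952.

\bibitem[BE2]{BE2} S. Bloch, H. Esnault, \emph{A Riemann-Roch theorem for flat bundles, with values in the algebraic Chern-Simons theory}, Ann. of Math. \textbf{151} (2000), 1025--1070.

\bibitem[BE3]{BE3} S. Bloch, H. Esnault, \emph{Gau\ss-Manin determinants for rank $1$ irregular connections on curves}, Math. Ann. \textbf{321} (2001), 15--87.

\bibitem[BE4]{BE4} S. Bloch, H. Esnault, \emph{A formula for Gau\ss-Manin determinants}, J. Algebraic Geom. \textbf{10} (2001), 725--784.

\bibitem[BO]{BO} S. Bloch, A. Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974), 181--201.

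\bibitem[Co]{Co} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

\bibitem[CS]{CS} K. Corlette, C. Simpson, \emph{On the classification of rank-two representations of quasiprojective fundamental groups}, Compos. Math. \textbf{144} (2008), 1271--1331.

\bibitem[De]{De} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. \textbf{163}, Springer, 1970.

\bibitem[E1]{E1} H. Esnault, \emph{Algebraic theory of characteristic classes of bundles with connection}, arXiv:math/9801086.

\bibitem[E2]{E2} H. Esnault, \emph{Characteristic classes of flat bundles and determinant of the Gauss-Manin connection}, Proc. ICM Beijing 2002, arXiv:math/0206139.

\bibitem[EK]{EK} H. Esnault, M. Kerz, \emph{Local systems with quasi-unipotent monodromy at infinity are dense}, arXiv:2101.00487.

\bibitem[EV]{EV} H. Esnault, E. Viehweg, \emph{Chern classes of Gauss-Manin bundles of weight $1$ vanish}, $K$-Theory \textbf{26} (2002), 287--305.

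\bibitem[FN]{FN} D. Freed, A. Neitzke, \emph{3d spectral networks and classical Chern-Simons theory}, arXiv:2208.07420.

\bibitem[Ha]{Ha} M. Hakim, \emph{Topos annel\'es et sch\'emas relatifs}, Ergebnisse der Mathematik \textbf{64}, Springer, 1972.

\bibitem[KX]{KX} K. Kedlaya, L. Xiao, \emph{Differential modules on $p$-adic polyannuli}, J. Inst. Math. Jussieu \textbf{9} (2010), 155--201.

\bibitem[La]{La} A. Langer, \emph{On algebraic Chern classes of flat vector bundles}, arXiv:2107.03127.

\bibitem[LPT]{LPT} F. Loray, J. V. Pereira, F. Touzet, \emph{Representations of quasi-projective groups, flat connections and transversely projective foliations}, J. \'Ec. polytech. Math. \textbf{3} (2016), 263--308.

\bibitem[M1]{M1} T. Mochizuki, \emph{Kobayashi-Hitchin correspondence for tame harmonic bundles and an application}, Ast\'erisque \textbf{309} (2006).

\bibitem[M2]{M2} T. Mochizuki, \emph{Wild harmonic bundles and wild pure twistor $D$-modules}, Ast\'erisque \textbf{340} (2011).

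\bibitem[Re]{Re} A. Reznikov, \emph{All regulators of flat bundles are torsion}, Ann. of Math. \textbf{141} (1995), 373--386.

\bibitem[Si]{Si} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

\bibitem[Wa]{Wa} W. Wasow, \emph{Asymptotic expansions for ordinary differential equations}, Interscience, 1965.

\end{thebibliography}

\end{document}
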